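\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cowan's formula without the Euler relation]
{Cowan's inclusion-exclusion formula for convex hulls without the Euler relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be the convex hull of $X_1,\ldots,X_n\in\R^d$, and let $c_k(X)$ count the ways to select $k$ of these points so that their convex hull contains $X$. Kabluchko, Last and Zaporozhets, settling a conjecture of Cowan, showed that
$$
c_1(X)-c_2(X)+\ldots+(-1)^{n-1}c_n(X)
$$
equals $(-1)^{\dim\Pi}$ everywhere in the relative interior of $\Pi$ and vanishes elsewhere. We give a short proof which uses no Euler characteristic, no faces and no induction on the dimension. An observation about convex subsets of a segment shows that the sum is unchanged when a point of $\Pi$ is added to $X_1,\ldots,X_n$. Rescaling the points about $X$ then reduces the problem to the vertices of a simplex. The generalized Euler relation, on which the earlier proof was based, is obtained as a consequence.
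\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Introduction}
Take $n\geq 1$ points $X_1,\ldots,X_n$ in $\R^d$. They may coincide, and they may satisfy arbitrary affine relations. Put
$$
\Pi:=\conv(X_1,\ldots,X_n),\qquad
\Pi_I:=\conv(X_i\colon i\in I),\quad I\subset\{1,\ldots,n\},
$$
where $\conv$ stands for the convex hull and $\Pi_\varnothing=\varnothing$. This note gives an elementary proof of the inclusion-exclusion formula satisfied by the polytopes $\Pi_I$.

We write $\interior P$, $\relint P$ and $\dim P$ for the interior, the relative interior and the dimension of a polytope $P$. The closed segment with endpoints $a$ and $b$ is $[a,b]$, and $\#I$ is the cardinality of $I$. Our terminology is that of Schneider~\cite{schneider_book}.

\subsection{Cowan's formula}
For $X\in\R^d$ and $k=1,\ldots,n$ let
$$
c_k(X):=\#\{I\subset\{1,\ldots,n\}\colon \#I=k,\ X\in\Pi_I\}.
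$$
The alternating sum of these numbers was evaluated by Cowan~\cite{cowan} for all $X$ outside an exceptional subset of $\relint\Pi$ of codimension $2$. A second proof, also with an exceptional set, is given by Schneider and Weil~\cite[pp.~309--310]{schneider_weil_book}. Cowan conjectured that no exception is needed, and verified this in the plane. The general case is the main theorem of Kabluchko, Last and Zaporozhets~\cite[Theorem~1.1]{klz}.

\begin{theorem}\label{theo:cowan}
For arbitrary $X_1,\ldots,X_n\in\R^d$ and every $X\in\R^d$,
\begin{equation}\label{eq:cowan}
\sum_{k=1}^n(-1)^{k-1}c_k(X)=
\begin{cases}
(-1)^{\dim\Pi},&\text{if } X\in\relint\Pi,\\
0,&\text{if } X\notin\relint\Pi.
\end{cases}
\end{equation}
\end{theorem}

\begin{example}\label{ex:simplex}
If the points are the $d+1$ vertices of a $d$-dimensional simplex and $X$ lies in its interior, then $c_{d+1}(X)=1$ and all other $c_k(X)$ vanish. The sum is $(-1)^d$.
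\end{example}

The proof in~\cite{klz} lifts the points to the vertices of a simplex of dimension $n-1$ and counts the faces met by an affine subspace. This count rests on Groemer's extension~\cite{groemer} of the Euler characteristic to unions of relatively open polytopes, on the linearity of this extension on indicator functions, and on the Euler relation for the faces containing a given face. There is also a topological route. Up to sign, the left-hand side of~\eqref{eq:cowan} is the reduced Euler characteristic of the complex $\{I\colon X\notin\Pi_I\}$. Edelman, Reiner and Welker~\cite{erw} showed, in the setting of simple oriented matroids, that such complexes of acyclic sets are homotopy spheres in the totally cyclic case and contractible otherwise. For points in general position, related sums over empty convex polygons have been evaluated by moving the points continuously; see~\cite{prs,huemer}.

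Our proof, given in Section~\ref{sec:proof_cowan}, reduces the interior case directly to Example~\ref{ex:simplex}. We add the vertices of a small simplex around $X$, slide the original points towards $X$ until they are inside this simplex, and then delete them. None of the three steps changes the sum. Degenerate configurations need no separate treatment. The only theorem of convexity that is used is the existence of a supporting hyperplane, and it is needed only for boundary points.

The ingredients are familiar. Lemma~\ref{lem:segment} is a pointwise form of the additivity relation for cutting a simplex in two at a point of an edge, and cancelling terms in pairs is a standard device. The boundary case was already settled by Cowan. The contribution of this note is the direct proof that the sum is unchanged by adding points of $\Pi$ (Lemma~\ref{lem:insert}) and the combination of this fact with rescaling. We are not aware of an earlier use of this argument.

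\subsection{Generalized Euler relation}
In~\cite{klz}, Theorem~\ref{theo:cowan} is deduced from the following result~\cite[Theorem~1.3]{klz}. Faces are understood to be closed and non-empty, and a polytope is a face of itself.

\begin{theorem}\label{theo:euler}
Suppose that an affine subspace $L\subset\R^m$ of dimension $m-d$ meets exactly $a_k$ of the $k$-dimensional faces of an $m$-dimensional polytope $T\subset\R^m$, for $k=0,\ldots,m$. Then
\begin{equation}\label{eq:euler}
\sum_{k=0}^m(-1)^ka_k=
\begin{cases}
(-1)^d,&\text{if } L\cap\interior T\neq\varnothing,\\
0,&\text{if } L\cap\interior T=\varnothing.
\end{cases}
\end{equation}
\end{theorem}

In Section~\ref{sec:proof_euler} we reverse the implication. In particular, the classical Euler relation, which is the case $L=\R^m$, becomes a corollary of Theorem~\ref{theo:cowan}; for other elementary proofs of it see~\cite{lawrence,hlineny}. Nothing from Section~\ref{sec:proof_euler} is used in the proof of Theorem~\ref{theo:cowan}.

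\section{Proof of Cowan's formula}\label{sec:proof_cowan}

\subsection{Adding a point of the convex hull}
A \emph{collection} is a finite list of points of $\R^d$ whose order is irrelevant. Repeated entries count as different members when subcollections $K\subset A$ are formed, and commas denote concatenation. Let $\delta(K)=1$ if $0\in\conv K$ and $\delta(K)=0$ otherwise. Equivalently,
\begin{equation}\label{eq:delta}
\delta(K)=1\iff \sum_{x\in K}\lambda_x x=0\ \text{ for some $\lambda_x\geq0$, not all zero}.
\end{equation}
The quantity to be computed is
$$
\sigma(A):=\sum_{K\subset A}(-1)^{\#K-1}\delta(K).
$$

\begin{lemma}\label{lem:segment}
If $z\in[a,b]$, then for every collection $K$,
$$
\delta(K,z)-\delta(K,a,z)-\delta(K,z,b)+\delta(K,a,z,b)=0.
$$
\end{lemma}

\begin{proof}
If $\delta(K)=1$, all four values of $\delta$ are $1$. Otherwise, by~\eqref{eq:delta}, $\delta(K,M)=1$ exactly when $\conv M$ meets the convex set $S:=\{-\sum_{x\in K}\lambda_x x\colon\lambda_x\geq0\}$, which is $\{0\}$ for empty $K$. The four values therefore record whether $S$ meets
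$$
\{z\},\qquad [a,z],\qquad [z,b],\qquad [a,b].
$$
If $z\in S$, it meets all four sets. If $z\notin S$, then by convexity $S$ meets at most one of $[a,z]$ and $[z,b]$, and it meets $[a,b]$ exactly when it meets one of them.
\end{proof}

\begin{lemma}\label{lem:insert}
If $z\in\conv A$, then $\sigma(A,z)=\sigma(A)$.
\end{lemma}

\begin{proof}
Let $R$ be the set of points $z$ such that $\sigma(B,z)=\sigma(B)$ for every collection $B\supset A$. It suffices to show that $R$ contains the members of $A$ and is convex.

If $z$ is a copy of a member $a$ of $A$, then the terms of $\sigma(B,z)$ involving this copy cancel in pairs, because $\delta(K,z)=\delta(K,a,z)$. Thus $z\in R$.

Now let $a,b\in R$, $z\in[a,b]$ and $B\supset A$. Then
$$
\sigma(B,z)=\sigma(B,a,z,b)=\sigma(B,a,b)=\sigma(B).
$$
The outer equalities hold because $a,b\in R$. The middle one holds because the terms involving $z$ form groups of four, one for each $K\subset B$, and each group sums to zero by Lemma~\ref{lem:segment}. Thus $z\in R$.
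\end{proof}

\subsection{Proof of Theorem~\ref{theo:cowan}}
Translate so that $X=0$. The left-hand side of~\eqref{eq:cowan} is then $\sigma(A)$, where $A=(X_1,\ldots,X_n)$. If $0\notin\Pi$, every term vanishes. So let $0\in\Pi$. Passing to the linear span of $\Pi$, we may assume that $\dim\Pi=d$, where $d=0$ is allowed.

Suppose that $0\in\interior\Pi$. Let $V$ be the collection of vertices of a $d$-dimensional simplex which lies in $\Pi$ and has $0$ in its interior. Choose $\eps>0$ so small that all members of $\eps A:=(\eps X_1,\ldots,\eps X_n)$ lie in this simplex. Then
$$
\sigma(A)=\sigma(A,V)=\sigma(\eps A,V)=\sigma(V)=(-1)^d.
$$
The first and third equalities are Lemma~\ref{lem:insert}, applied to one point at a time. The second holds because condition~\eqref{eq:delta} is unaffected when some of the points are multiplied by a positive number. The last is Example~\ref{ex:simplex}.

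Suppose that $0$ is a boundary point of $\Pi$. A supporting hyperplane at $0$ gives a linear functional which is non-negative at all $X_i$ and, since $\dim\Pi=d$, positive at some $X_j$. Hence $X_j$ has coefficient zero in every vanishing non-negative combination of $X_1,\ldots,X_n$. By~\eqref{eq:delta}, $\delta(K,X_j)=\delta(K)$ for every subcollection $K$ of the other $n-1$ points. The terms of $\sigma(A)$ cancel in pairs, and $\sigma(A)=0$.
\qed

\section{Proof of the generalized Euler relation}\label{sec:proof_euler}

We use two classical devices. The Gale transform (see~\cite[Section~5.4]{gruenbaum_book}) turns Theorem~\ref{theo:cowan} into a statement about linear inequalities. Sets of inequalities are then grouped according to the face they define, as in Rota's cross-cut theorem~\cite{rota}. Both steps are carried out in full.

\subsection{Cowan's formula for linear inequalities}
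Let $(\ell_i)_{i\in N}$ be a finite family of linear functionals on a real vector space $E$. Call $J\subset N$ \emph{forcing} if, for $x\in E$, the conditions $\ell_i(x)\geq0$ for all $i\in N$ and $\ell_j(x)=0$ for all $j\in J$ together imply that $\ell_i(x)=0$ for all $i\in N$.

\begin{lemma}\label{lem:forcing}
If the family $(\ell_i)_{i\in N}$ has rank $r$, then
$$
\sum_{J\text{ forcing}}(-1)^{\#J}=
\begin{cases}
(-1)^r,&\text{if some $x\in E$ satisfies $\ell_i(x)>0$ for all $i\in N$},\\
0,&\text{otherwise}.
\end{cases}
$$
\end{lemma}

\begin{proof}
For $N=\varnothing$ both sides equal $1$, so let $N=\{1,\ldots,n\}$ with $n\geq1$. The subspace $W:=\{(\ell_1(x),\ldots,\ell_n(x))\colon x\in E\}$ of $\R^n$ has dimension $r$. Let $X_1,\ldots,X_n$ be the images of the standard basis vectors in $\R^n/W\cong\R^{n-r}$, so that $\sum_i\lambda_iX_i=0$ if and only if $(\lambda_1,\ldots,\lambda_n)\in W$. By~\eqref{eq:delta}, $J$ fails to be forcing exactly when $0\in\Pi_{N\setminus J}$. Since $\sum_{J\subset N}(-1)^{\#J}=0$, we get
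$$
\sum_{J\text{ forcing}}(-1)^{\#J}
=-\sum_{I\colon 0\in\Pi_I}(-1)^{n-\#I}
=(-1)^n\sum_{k=1}^n(-1)^{k-1}c_k(0).
$$
The set $\relint\Pi$ consists of the convex combinations of $X_1,\ldots,X_n$ with all coefficients positive~\cite[Theorem~1.1.14]{schneider_book}. Hence $0\in\relint\Pi$ if and only if $W$ contains a vector with all coordinates positive. In that case the affine hull of $\Pi$ is its linear span, so $\dim\Pi=n-r$. Now apply Theorem~\ref{theo:cowan}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:euler}}
Identify $\R^m$ with the hyperplane $x_{m+1}=1$ in $\R^{m+1}$, and describe the cone over $T$ by non-zero linear functionals:
$$
C:=\{tx\colon t\geq0,\ x\in T\}=\{x\in\R^{m+1}\colon\ell_1(x)\geq0,\ldots,\ell_n(x)\geq0\}.
$$
As $C$ contains no line, $n\geq1$ and the common kernel of the $\ell_i$ is $\{0\}$. We use the standard description of faces by inequalities. For $J\subset\{1,\ldots,n\}$, the set
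$$
T_J:=\{x\in T\colon\ell_j(x)=0\text{ for all }j\in J\}
$$
is a face of $T$ or is empty. For a face $F$, let $N(F)$ be the set of those $i$ for which $\ell_i$ vanishes on $F$. Then $F=T_{N(F)}$, and $\relint F$ consists of the points of $F$ at which all the other $\ell_i$ are positive. The common kernel of $(\ell_i)_{i\in N(F)}$ is the linear span of $F$, so this family has rank $m-\dim F$.

We claim that $T_J=F$ if and only if $J$ is a forcing subset of $N(F)$ for the family $(\ell_i)_{i\in N(F)}$ on $\R^{m+1}$. If $J$ is such a subset, then $T_J=T_{N(F)}=F$. Conversely, let $T_J=F$, so that $J\subset N(F)$. Suppose that $\ell_i(x)\geq0$ for $i\in N(F)$, with equality for $i\in J$. For $p\in\relint F$ and small $\eps>0$, the point $p+\eps x$ lies in $C\setminus\{0\}$, and a positive multiple of it lies in $T_J=F$. Hence $\ell_i(x)=0$ for all $i\in N(F)$, which proves the claim. Since all $\ell_i$ are positive on $\interior T$, Lemma~\ref{lem:forcing} gives
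$$
\sum_{J\colon T_J=F}(-1)^{\#J}=(-1)^{m-\dim F}.
$$
Summing over the faces $F$ that meet $L$, we obtain
\begin{equation}\label{eq:sum_faces}
\sum_{k=0}^m(-1)^{m-k}a_k
=\sum_{J\colon T_J\cap L\neq\varnothing}(-1)^{\#J}
=-\sum_{J\colon T_J\cap L=\varnothing}(-1)^{\#J}.
\end{equation}

Finally, restrict $\ell_1,\ldots,\ell_n$ to the linear span $E$ of $L$. The restricted family has rank $\dim E=m-d+1$. The non-zero points of $E\cap C$ are the positive multiples of the points of $L\cap T$. Consequently, $J$ is forcing for this family exactly when $T_J\cap L=\varnothing$, and some point of $E$ makes all $\ell_i$ positive exactly when $L$ meets $\interior T$. By Lemma~\ref{lem:forcing}, the right-hand side of~\eqref{eq:sum_faces} is $(-1)^{m-d}$ if $L$ meets $\interior T$, and $0$ otherwise. Multiplication by $(-1)^m$ yields~\eqref{eq:euler}.
\qed

\end{document}
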